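\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}

\begin{document}
\title{\textbf{\Large Sharp Hardy inequalities in twisted and bent waveguides}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that the Dirichlet Laplacian in any twisted tube of dimension
$d\ge3$ satisfies
$-\Delta_D-E_1\ge\frac14[(\ell+|s|)^{-2}-\kappa(s)^2]$
whenever the curvature obeys $\kappa(s)\le(\ell+|s|)^{-1}$.
Here $E_1$ is the lowest eigenvalue of the cross-section and $\ell$ is an
explicit length. The rotation of the cross-section need only be continuous.
Both the Hardy constant and the bound on the curvature are sharp at infinity.
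For locally twisted tubes we characterize all bendings under which the
spectral threshold is stable at small coupling. We also disprove two
conjectures of Briet, Hammedi and Krej\v{c}i\v{r}\'{\i}k on periodically
twisted tubes.
\end{abstract}

\section{Introduction}

Bending and twisting have opposite effects on the Dirichlet Laplacian in an
infinite tube. Any bending of an untwisted tube produces spectrum below the
lowest eigenvalue $E_1$ of the cross-section \cite{ES,GJ,DE,ChDFK}.
Twisting is repulsive: Ekholm, Kova\v{r}\'{\i}k and Krej\v{c}i\v{r}\'{\i}k
\cite{EKK} proved that a straight, locally twisted tube
$\Omega\subset\R^3$ satisfies
\begin{equation}\label{old}
 -\Delta_D^\Omega-E_1\ \ge\ \frac{c_h}{1+(s-s_0)^2}\,,
\end{equation}
where $s$ is the longitudinal coordinate. They deduced that a mild local
bending of such a tube creates no eigenvalues below $E_1$. They also observed
that their argument requires curvatures of order $s^{-2}$ at infinity, and
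asked for an extension to higher dimensions.

The regularity hypotheses were later relaxed in \cite{K1,KZ}, with stability
for curvatures bounded by a small multiple of $(1+s^2)^{-1}$ in \cite{K1}.
The bound $c_h\le1/2$ is proved in \cite{KZ}, and sharp heat kernel estimates
in \cite{GKP}. These results concern compactly supported twisting in
dimension three, as does the recent analogue of \eqref{old} for soft
waveguides \cite{ESp}. Baldelli and Krej\v{c}i\v{r}\'{\i}k \cite{BK} treated
unbent tubes with locally Lipschitz rotation in all dimensions. They obtained
a positive Hardy weight, but without a rate of decay. A current survey is
\cite[Sec.~8]{K2}.

In this paper we determine the optimal form of both results of \cite{EKK}.

First, Theorem~\ref{main} is a single inequality for tubes that are twisted
and bent at the same time. It holds in every dimension, and the twisting need
be neither smooth nor localized. For straight tubes it gives the Hardy
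constant $1/4$. For bent tubes it shows that the critical decay of the
curvature is $1/|s|$, with constant exactly one. In particular, a twisted
tube may turn through an infinite angle without binding.
Theorem~\ref{sharp} shows that these constants cannot be improved, and
Theorems~\ref{iff} and~\ref{equiv} give necessary and sufficient conditions
for stability.

Second, if the twisting rate tends to a non-zero constant, the essential
spectrum starts above $E_1$. Briet, Hammedi and Krej\v{c}i\v{r}\'{\i}k
\cite{BHK} conjectured that \eqref{old} has an analogue at this higher
threshold whenever the twisting is speeded up, or is perturbed strongly
enough. We extend the known range of the first conjecture
(Theorem~\ref{per}) and show that both are false in general
(Theorem~\ref{counter}).

As in \cite{EKK}, we pass from a local inequality to a global one by a
one-dimensional Hardy inequality. The difference is that we do not straighten
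the twist. We split a function into its norm and its direction in each
cross-section. The kinetic energy of the norm is kept in full, as in the
Hoffmann-Ostenhof inequality \cite{HO}, and the repulsion is extracted from
the direction alone.

The results are stated in Section~\ref{S2}. Section~\ref{S3} contains the
proof of the Hardy inequality, Section~\ref{S4} deals with optimality and
stability, and Section~\ref{S5} with periodic twisting. The Appendix shows
that our extremal bent tubes can be chosen free of self-intersections.

Operator inequalities are meant in the form sense. The symbols $\nabla$,
$(\cdot,\cdot)$ and $\|\cdot\|$ refer to the transverse variable and to
$L^2(\R^{d-1})$, functions being extended by zero. We write $\|\cdot\|_\R$
for the norm of $L^2(\R)$. Test functions are real unless stated otherwise.
Positive constants $C,c'$ may change from line to line.

\section{Main results}\label{S2}

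\subsection{Twisted bent tubes}

Let $d\ge3$, let $\omega\subset\R^{d-1}$ be bounded, open and connected, and
put $a:=\sup_{t\in\omega}|t|$. Let $E_1<E_2$ be the first two Dirichlet
eigenvalues of $\omega$, let $g:=E_2-E_1$, and let $J$ be the positive
normalized ground state. Given a \emph{continuous} map
$R:\R\to\mathsf{SO}(d-1)$, set
\[
 \omega_s:=R(s)\omega,\qquad J_s(x):=J(R(s)^{-1}x),\qquad
 \Omega_0:=\{(s,x):x\in\omega_s\}.
\]

Let $\Gamma$ be a unit-speed $C^{1,1}$ curve in $\R^d$ with a relatively
parallel normal frame, so that $\dot N_\mu=-k_\mu\dot\Gamma$ for
$\mu=1,\dots,d-1$. We call $k=(k_\mu)$ the curvature vector, write
$\kappa:=|k|$, and always assume $a\|\kappa\|_\infty<1$. The tube $\Omega$ is
the image of $\Omega_0$ under
$\mathcal L(s,x):=\Gamma(s)+\sum_\mu x_\mu N_\mu(s)$. The induced metric is
$h^2ds^2+dx^2$ with $h:=1-k(s)\cdot x$. Let $H$ be the operator in
$L^2(\Omega_0,h\,ds\,dx)$ such that $H-E_1$ has the form
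\[
 q_k[\psi]:=\int_{\Omega_0}\Big(h^{-1}|\pd_s\psi|^2
 +h|\nabla\psi|^2-E_1h|\psi|^2\Big)\,ds\,dx,
 \qquad\psi\in H_0^1(\Omega_0).
\]
If $\mathcal L$ is injective, $H$ is unitarily equivalent to
$-\Delta_D^\Omega$. Our proofs do not use injectivity.

We call the tube \emph{twisted} if $s\mapsto J_s$ is not constant.
Equivalently, the number
\begin{equation}\label{gamma}
 \gamma_I:=\Big(\frac{|I|^2}{\pi^2}+\frac1g\Big)^{-1}
 \frac1{2|I|}\int_I\int_I\big(1-(J_s,J_{s'})^2\big)\,ds\,ds'
\end{equation}
is positive for some bounded open interval $I$. The tube is \emph{locally
twisted} if, in addition, $R$ is constant on $(-\infty,-s_1]$ and on
$[s_1,\infty)$ for some $s_1>0$.

If $\omega$ is the interior of its closure, being twisted just means that
$\omega_s$ is not constant. If $d=3$ and $J$ is not radial, every
non-constant $R$ gives a twisted tube, because only finitely many rotations
fix $J$. This covers the setting of \cite{EKK}, with the usual convention
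that sets of zero capacity are ignored. The hypothesis cannot be omitted. If
$R$ is locally Lipschitz and $J_s$ is constant, then
$q_0[yJ_s]=\|\dot y\|_\R^2$ for $y\in C_0^\infty(\R)$, which rules out any
Hardy inequality.

\begin{Theorem}\label{main}
Let the tube be twisted, let $I$ be an interval with $\gamma_I>0$ and
midpoint $s_0$, and let
\[
 \ell\ \ge\ \ell_0:=a+\frac{|I|}2+\frac{2+4ga^2}{\gamma_I}\,.
\]
If $\kappa(s)\le(\ell+|s-s_0|)^{-1}$ almost everywhere, then
\begin{equation}\label{Hardy}
 H-E_1\ \ge\ \frac14\left(\frac1{(\ell+|s-s_0|)^2}-\kappa(s)^2\right)\ \ge\ 0 .
\end{equation}
If, moreover, $R$ is constant on a half-line, then $\spec(H)=[E_1,\infty)$.
\end{Theorem}

The length $\ell_0$ depends only on $\omega$ and on the restriction of $R$ to
$I$. The next result shows that the right-hand side of \eqref{Hardy} is
optimal at infinity.

\begin{Theorem}\label{sharp}
Suppose that, for large positive $s$, $R$ is constant and
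$k(s)=c\,e/(\ell+s)$, where $c\ge0$ and $e$ is a fixed unit vector.
\begin{itemize}
\item[(i)] If $H-E_1\ge V(s)$ and $s^2V(s)\to\mu$ as $s\to+\infty$, then
$\mu\le(1-c^2)/4$.
\item[(ii)] If $c>1$ and $\kappa(s)\to0$ as $s\to-\infty$, then $H$ has
infinitely many discrete eigenvalues below $E_1$.
\end{itemize}
\end{Theorem}

Pointwise decay of the curvature is not necessary for stability. Fix
$k\in L^\infty(\R;\R^{d-1})$, let $H_\alpha$ be the operator with curvature
vector $\alpha k$, where $|\alpha|a\|\kappa\|_\infty<1$, and introduce the
local average
\[
 K(s):=\int_0^\infty e^{-r}k(s-r)\,dr .
\]

\begin{Theorem}\label{iff}
For a locally twisted tube the following are equivalent:
\begin{itemize}
\item[(a)] $H_\alpha\ge E_1$ for all sufficiently small $|\alpha|$;
\item[(b)] for some $\alpha\ne0$, the spectral subspace of $H_\alpha$ for
$(-\infty,E_1)$ is finite-dimensional;
\item[(c)] $\displaystyle\sup_{r>0}\ r\int_{|s|>r}|K(s)|^2\,ds<\infty$.
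\end{itemize}
\end{Theorem}

For instance, $k=(1+|s|)^{-p}e$ satisfies (c) exactly when $p\ge1$. The
non-decaying curvature $k=\sin(s^2)\,e$ satisfies it too, since then
$K=O(1/|s|)$.

For arbitrary twisting and regular curvature, stability is equivalent to a
Hardy inequality in the unbent tube.

\begin{Theorem}\label{equiv}
Let $R$ be arbitrary. If $H_0-E_1\ge c\,\kappa^2$ for some $c>0$, then (a)
holds. The converse is true if $k$ is Lipschitz and $|\dot k|\le C\kappa$.
\end{Theorem}

\subsection{Periodically twisted straight tubes}

Now let $d=3$ and $k=0$. Let $R(s)$ be the rotation by an angle $\theta(s)$
with
\[
 \dot\theta=\beta+\eps,\qquad\beta\in\R\setminus\{0\},\quad\eps\in L^\infty(\R).
\]
Let $\pd_\tau$ be the derivative with respect to the polar angle, and let
$\lambda_\beta$ be the lowest eigenvalue associated with the form
$\|\nabla\varphi\|^2+\beta^2\|\pd_\tau\varphi\|^2$ on $H_0^1(\omega)$. For
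$\eps\in C_0^\infty(\R)$ the essential spectrum of $H$ is
$[\lambda_\beta,\infty)$, see \cite{EK,BKRS}.

Conjecture~1 of \cite{BHK} states that $H-\lambda_\beta$ satisfies a Hardy
inequality if $\beta\eps\ge0$ and $\eps\ne0$. Conjecture~2 states the same
for $\dot\theta=\beta+\alpha\eps$, with any $\eps\neq0$ and all sufficiently
large $|\alpha|$. In the first situation, \cite{BHK} gives a local Hardy
inequality when $a^2\|\beta\eps\|_\infty<2$. It gives the weight
$c/(1+s^2)$ when $\pd\omega$ is of class $C^4$ and both $\beta$ and $\eps$
are small. We remove these additional restrictions.

\begin{Theorem}\label{per}
Suppose that $J$ is not radial, $\beta\eps\ge0$ and
$0<a^2\|\beta\eps\|_\infty<2$. Then $H-\lambda_\beta\ge c/(1+s^2)$ for some
$c>0$.
\end{Theorem}

Some restriction is needed, and neither smallness of $a|\beta|$ alone nor
smallness of $\eps/\beta$ alone is enough.

\begin{Theorem}\label{counter}
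Let $\beta\ne0$.
\begin{itemize}
\item[(i)] There are a smooth cross-section with $a=1$ and a non-zero
$\eps\in C_0^\infty(\R)$ with $\beta\eps\ge0$ such that the tube with
$\dot\theta=\beta+\alpha\eps$ has spectrum below $\lambda_\beta$ for all
$\alpha$ in a two-sided infinite arithmetic progression containing $1$.
\item[(ii)] For every $\delta>0$ there are a smooth simply connected
cross-section and $\eps\in C_0^\infty(\R)$ with $0\le\eps/\beta\le\delta$
such that $\inf\spec(H)<\lambda_\beta$.
\end{itemize}
In particular, both conjectures of \cite{BHK} are false.
\end{Theorem}

\section{Hardy inequality for twisted bent tubes}\label{S3}

\subsection{Preliminaries}

Put $D\psi:=\nabla\psi-\psi\nabla J_s/J_s$, and let $P_s$ be the orthogonal
projection onto the complement of $J_s$. The ground state representation
reads
\begin{equation}\label{gap}
 \|D\varphi\|^2=\|\nabla\varphi\|^2-E_1\|\varphi\|^2\ge g\|P_s\varphi\|^2,
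 \qquad\varphi\in H_0^1(\omega_s).
\end{equation}
The substitution $v=h^{1/2}\psi$ below is classical \cite{DE,EFK}. We use it
in the transverse part only, so that $k$ is never differentiated.

\begin{Lemma}\label{identity}
For $\psi\in H_0^1(\Omega_0)$ and $v:=h^{1/2}\psi$,
\begin{align}
 q_k[\psi]&=\int_{\Omega_0}\Big(h^{-1}|\pd_s\psi|^2+h|D\psi|^2
 -\psi\,k\cdot D\psi\Big)\label{id1}\\
 &=\int_{\Omega_0}\Big(h^{-1}|\pd_s\psi|^2+|Dv|^2
 -\frac{\kappa^2}{4h}\psi^2\Big).\label{id2}
\end{align}
\end{Lemma}
\begin{proof}
By density and \eqref{gap}, we may take $\psi\in C_0^\infty(\Omega_0)$. We
have $|D\psi|^2=|\nabla\psi|^2-\nabla(\psi^2/J_s)\cdot\nabla J_s$. Since
$\nabla h=-k$ and $\int\psi\nabla\psi\,dx=0$, an integration by parts gives
\[
 \int h\,\nabla\Big(\frac{\psi^2}{J_s}\Big)\cdot\nabla J_s\,dx
 =E_1\int h\psi^2\,dx-\int\psi\,k\cdot D\psi\,dx .
\]
This proves \eqref{id1}. Formula \eqref{id2} follows from
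$Dv=h^{1/2}\big(D\psi-\frac{k}{2h}\psi\big)$.
\end{proof}

The source of the repulsion is that a unit vector cannot stay at rest and
follow $J_s$ at the same time.

\begin{Lemma}\label{path}
If $\nu:\bar I\to L^2(\R^{d-1})$ is of class $C^1$ and $\|\nu(s)\|=1$, then
\[
 \int_I\big(\|\dot\nu\|^2+g\|P_s\nu\|^2\big)\,ds\ \ge\ \gamma_I .
\]
\end{Lemma}
\begin{proof}
Let $\Sigma(s)$ and $\Pi(s)$ be the rank-one projections onto $\nu(s)$ and
$J_s$. In the Hilbert--Schmidt norm $|\cdot|$,
\[
 |\dot\Sigma|^2=2\|\dot\nu\|^2,\quad
 |\Sigma-\Pi|^2=2\|P_s\nu\|^2,\quad
 |\Pi(s)-\Pi(s')|^2=2\big(1-(J_s,J_{s'})^2\big).
\]
Denote mean values over $I$ by a bar, and the norm in $L^2(I)$ by
$\|\cdot\|_I$. The mean is the best constant approximation, so the Neumann
Poincar\'e inequality gives
\[
 \|\Pi-\bar\Pi\|_I\le\|\Pi-\bar\Sigma\|_I
 \le\|\Pi-\Sigma\|_I+\frac{|I|}\pi\|\dot\Sigma\|_I .
\]
By the Cauchy--Schwarz inequality,
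\[
 \|\Pi-\bar\Pi\|_I^2\le2\Big(\frac1g+\frac{|I|^2}{\pi^2}\Big)
 \int_I\big(g\|P_s\nu\|^2+\|\dot\nu\|^2\big)\,ds .
\]
It remains to note that
$\|\Pi-\bar\Pi\|_I^2=\frac1{2|I|}\int_I\int_I|\Pi(s)-\Pi(s')|^2\,ds\,ds'$.
\end{proof}

We also need a one-dimensional inequality adapted to the weight $h$.

\begin{Lemma}\label{oneD}
Let $a\ge0$, $L>0$, $s_*\in\R$ and $\rho(s):=a+L+|s-s_*|$. Every compactly
supported Lipschitz function $u$ satisfies
\[
 \int_\R\frac{\rho}{\rho+a}\,\dot u^2\,ds+\frac{u(s_*)^2}L
 \ \ge\ \int_\R\frac{u^2}{4\rho(\rho-a)}\,ds .
\]
\end{Lemma}
\begin{proof}
Put $p:=\rho/(\rho+a)$ and $f:=\operatorname{sgn}(s-s_*)/(2(\rho-a))$.
Integrate the inequality $p\dot u^2\ge2fu\dot u-f^2u^2/p$ by parts. The
function $f$ jumps by $1/L$ at $s_*$, and elsewhere
\[
 -\dot f-\frac{f^2}p=\frac1{4(\rho-a)^2}\Big(2-\frac{\rho+a}\rho\Big)
 =\frac1{4\rho(\rho-a)}\,.\qedhere
\]
\end{proof}

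\subsection{A local Hardy inequality}

For $\psi\in C_0^\infty(\Omega_0)$ put $u(s):=\|\psi(s,\cdot)\|$. This
function is Lipschitz, and $|\dot u|\le\|\pd_s\psi\|$ almost everywhere.

\begin{Theorem}\label{local}
For every bounded open interval $I$ and every $\psi\in C_0^\infty(\Omega_0)$,
\[
 q_k[\psi]\ge\int_\R\Big(\frac{\dot u^2}{1+a\kappa}
 -\frac{\kappa^2u^2}{4(1-a\kappa)}\Big)ds
 +\Big(\frac{\gamma_I}2-ga^2\int_I\kappa^2\Big)\min_{\bar I}u^2 .
\]
\end{Theorem}
\begin{proof}
By \eqref{gap}, \eqref{id2} and $|h-1|\le a\kappa$,
\begin{equation}\label{slice}
 q_k[\psi]\ge\int_\R\Big(\frac{\|\pd_s\psi\|^2}{1+a\kappa}+g\|P_sv\|^2
 -\frac{\kappa^2u^2}{4(1-a\kappa)}\Big)ds .
\end{equation}
This proves the claim if $m:=\min_{\bar I}u^2=0$. Otherwise put
$\nu:=\psi/u$ on $\bar I$, so that
$\|\pd_s\psi\|^2=\dot u^2+u^2\|\dot\nu\|^2$. Since
$|h^{1/2}-1|\le a\kappa$, we have $\|v-\psi\|\le a\kappa u$. Therefore
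$\|P_s\nu\|^2\le2u^{-2}\|P_sv\|^2+2a^2\kappa^2$. On $I$ we obtain
\begin{align*}
 \frac{u^2\|\dot\nu\|^2}{1+a\kappa}+g\|P_sv\|^2
 &\ge m\Big(\tfrac12\|\dot\nu\|^2+gu^{-2}\|P_sv\|^2\Big)\\
 &\ge m\Big(\tfrac12\|\dot\nu\|^2+\tfrac g2\|P_s\nu\|^2-ga^2\kappa^2\Big).
\end{align*}
Insert this into \eqref{slice}, apply Lemma~\ref{path} on $I$, and use
$\|\pd_s\psi\|\ge|\dot u|$ outside $I$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Let $\psi\in C_0^\infty(\Omega_0)$, and let $s_*$ be a point where $u$
attains its minimum over $\bar I$. Put $L:=\ell-a-|I|/2$ and
$\rho:=a+L+|s-s_*|$. Then $\rho\le\ell+|s-s_0|$, so $\kappa\le1/\rho$.
Moreover, $\int_I\kappa^2\le2/\ell\le2/L$ and $L\ge(2+4ga^2)/\gamma_I$, whence
\[
 \frac{\gamma_I}2-ga^2\int_I\kappa^2\ \ge\ \frac1L\,.
\]
Theorem~\ref{local} and Lemma~\ref{oneD} give
\begin{align*}
 q_k[\psi]&\ge\int_\R\Big(\frac\rho{\rho+a}\,\dot u^2
 -\frac{\rho}{\rho-a}\,\frac{\kappa^2u^2}4\Big)ds+\frac{u(s_*)^2}L\\
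 &\ge\frac14\int_\R\frac\rho{\rho-a}\Big(\frac1{\rho^2}-\kappa^2\Big)u^2\,ds .
\end{align*}
The last bracket is non-negative, and $h\le1+a/\rho\le\rho/(\rho-a)$. Using
$\rho\le\ell+|s-s_0|$ once more, we obtain \eqref{Hardy} for $\psi$. The
general case follows by density.

For the last assertion we use the form version of Weyl's criterion, as in
\cite[Sec.~4]{K1}. Suppose that $R$ is constant for large positive $s$. Take
$\xi\in\R$, a normalized $\varphi\in C_0^\infty((0,\infty))$, and
$\psi_n:=n^{-1/2}\varphi(s/n)e^{i\xi s}J_s(x)$. Since $h\to1$ uniformly on
the supports, the norm of $\psi_n$ tends to one, and
$(H-E_1-\xi^2)\psi_n\to0$ in the dual of $H_0^1(\Omega_0)$. Hence
$E_1+\xi^2\in\spec(H)$. \qed

\medskip
For straight tubes we deduce Muckenhoupt's condition \cite{Mu} for Hardy
weights.

\begin{Corollary}\label{weights}
Let the tube be twisted and let $W\ge0$ satisfy
$M:=\sup_{r\ge0}(1+r)\int_{|s|>r}W<\infty$. Then
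$\int_\R Wu^2\le CM\,q_0[\psi]$ for all $\psi\in C_0^\infty(\Omega_0)$.
\end{Corollary}
\begin{proof}
Put $\tilde u:=u/(1+|s|)$. Theorem~\ref{main} gives
$\|\tilde u\|_\R^2\le Cq_0[\psi]$, and $\|\dot u\|_\R^2\le q_0[\psi]$ by
\eqref{id1}. Consequently $u(0)^2\le Cq_0[\psi]$ as well. An integration by
parts on each half-line yields
$\int Wu^2\le Mu(0)^2+2M\|\tilde u\|_\R\|\dot u\|_\R$.
\end{proof}

\section{Stability under bending}\label{S4}

\subsection{Proof of Theorem~\ref{sharp}}

Take $\varphi\in C_0^\infty((0,\infty))$ and, for large $r$, put
$\psi_r:=h^{-1/2}\varphi(s/r)J_s(x)$. Then $Dv=0$ in \eqref{id2}, while
$h=1+O(1/r)$ and $\pd_sh=O(r^{-2})$ on the support of $\psi_r$. Hence
\[
 r\Big(q_k[\psi_r]-\int_{\Omega_0}V\psi_r^2h\Big)
 \xrightarrow[r\to\infty]{}
 \int_0^\infty\Big(\dot\varphi^2-\Big(\frac{c^2}4+\mu\Big)
 \frac{\varphi^2}{s^2}\Big)ds .
\]
The constant $1/4$ in the classical Hardy inequality is sharp. Thus the limit
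is negative for some $\varphi$ as soon as $c^2/4+\mu>1/4$, which proves (i).

If $c>1$, the same computation with $V=0$ gives infinitely many functions
with disjoint supports and $q_k<0$. On the other hand, \eqref{id2} gives
$H-E_1\ge-C\kappa^2$. Multiplication by $\kappa^2$ is relatively
form-compact, because $\kappa$ vanishes at infinity and $\omega$ is bounded.
So there is no essential spectrum below $E_1$, and (ii) follows. \qed

\subsection{Proof of Theorems~\ref{iff} and~\ref{equiv}}

Put $B[\psi]:=\int_{\Omega_0}\psi\,k\cdot D\psi$. By \eqref{id1},
$q_0[\psi]=\int_{\Omega_0}(|\pd_s\psi|^2+|D\psi|^2)$, and
$q_{\alpha k}\ge\frac12q_0-\alpha B$ for small $|\alpha|$. Therefore (a)
follows from
\begin{equation}\label{formbound}
 |B[\psi]|\le C\,q_0[\psi],\qquad\psi\in C_0^\infty(\Omega_0).
\end{equation}
We shall use that $K$ is bounded and $k=K+\dot K$. Replacing an oscillating
coefficient by a primitive in this way is an idea from the theory of
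form-bounded potentials \cite{MV}.

\begin{proof}[Proof of Theorem~\ref{iff}]
(c)$\Rightarrow$(a). Let $y(s):=(J_s,\psi)$ and
$m(s):=(J_s,D\psi)=-2(\nabla J_s,\psi)\in\R^{d-1}$. Then $|y|\le u$ and
$|m|\le\|D\psi\|$. Since $\psi=yJ_s+P_s\psi$, \eqref{gap} gives
\[
 \Big|B[\psi]-\int_\R y\,k\cdot m\,ds\Big|
 \le g^{-1/2}\|\kappa\|_\infty\,q_0[\psi].
\]
For $|s|>s_1$ the function $J_s$ is locally constant in $s$, so
$|\dot y|\le\|\pd_s\psi\|$ and $|\dot m|\le2\sqrt{E_1}\,\|\pd_s\psi\|$ there.
Choose a smooth $\zeta:\R\to[0,1]$ that vanishes near $[-s_1,s_1]$ and equals
one for large $|s|$. The function $K_1:=k-\frac d{ds}(\zeta K)$ is bounded
and equals $K$ for large $|s|$. An integration by parts gives
\[
 \int_\R y\,k\cdot m=\int_\R y\,K_1\cdot m
 -\int_\R\zeta K\cdot(\dot y\,m+y\,\dot m).
\]
The modulus of the right-hand side is at most
$Cq_0[\psi]+C\big(q_0[\psi]\int Wu^2\big)^{1/2}$, where $W:=|K|^2+|K_1|^2$.
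By (c), Corollary~\ref{weights} applies to $W$, and \eqref{formbound} follows.

(a)$\Rightarrow$(b) is trivial.

(b)$\Rightarrow$(c). We absorb $\alpha$ into $k$. There is $r_0>s_1$ such that
$q_k\ge0$ on functions vanishing for $|s|<r_0$. Indeed, otherwise we could
select infinitely many disjointly supported functions with $q_k<0$. Let
$\zeta$ be smooth, zero for $|s|\le r_0$ and one for $|s|\ge r_0+1$. For
$y\in C_0^\infty(\{|s|>r_0+1\})$ set
\[
 w(s):=\int_0^\infty e^{-r}(yK)(s+r)\,dr .
\]
Then $w-\dot w=yK$, and so $\|w\|_\R^2+\|\dot w\|_\R^2=\|yK\|_\R^2$.

We use a test function of Goldstone--Jaffe type \cite{GJ,ChDFK}, namely
$\psi:=(y+\delta\zeta\,w\cdot x)J_s$ with $\delta>0$. It satisfies
$D\psi=\delta\zeta wJ_s$, so \eqref{id1} yields
\[
 0\le q_k[\psi]\le C\|\dot y\|_\R^2+C\delta^2\|yK\|_\R^2
 -\delta\int_\R y\,k\cdot w .
\]
Here
\[
 \int_\R y\,k\cdot w=\int_\R yK\cdot(w-\dot w)-\int_\R\dot y\,K\cdot w
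 \ge\|yK\|_\R^2-\|K\|_\infty\|\dot y\|_\R\|yK\|_\R .
\]
Fixing a small $\delta$, we get $\|yK\|_\R\le C\|\dot y\|_\R$. Now take
$y=\varphi(|s|/r)$, where $\varphi\in C_0^\infty((0,\infty))$ equals one on
$[1,2]$. This gives $\int_{r<|s|<2r}|K|^2\le C/r$ for large $r$. Dyadic
summation and the boundedness of $K$ prove (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equiv}]
The Hardy inequality with weight $c\kappa^2$ implies \eqref{formbound} by the
Cauchy--Schwarz inequality. For the converse we again absorb a small
$\alpha\neq0$ into $k$, so that $q_k\ge0$. Insert $e^{\delta k\cdot x}\psi$
into \eqref{id1}, where $\psi\in C_0^\infty(\Omega_0)$ and $0<\delta<1$. The
integrand is $e^{2\delta k\cdot x}$ times
\begin{multline*}
 h^{-1}\big(\pd_s\psi+\delta\,(\dot k\cdot x)\,\psi\big)^2
 +h|D\psi+\delta k\psi|^2-\psi\,k\cdot D\psi-\delta\kappa^2\psi^2\\
 \le\frac C\delta\big(|\pd_s\psi|^2+|D\psi|^2\big)
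 -\Big(\frac\delta2-C\delta^2\Big)\kappa^2\psi^2 .
\end{multline*}
Since $|k\cdot x|\le1$, a small $\delta$ gives
$\int_{\Omega_0}\kappa^2\psi^2\le Cq_0[\psi]$.
\end{proof}

\section{Periodically twisted tubes}\label{S5}

\subsection{Proof of Theorem~\ref{per}}

Let $\chi$ be the positive normalized eigenfunction for $\lambda_\beta$, and
put $b:=\pd_\tau\chi/\chi$. We have $b\not\equiv0$, since otherwise $\chi$
would coincide with $J$ and be radial. In this subsection we use rotating
coordinates, take $\psi\in C_0^\infty(\R\times\omega)$, and write
\[
 D\psi:=\nabla\psi-\psi\frac{\nabla\chi}\chi,\quad
 D_\tau\psi:=\pd_\tau\psi-b\psi,\quad
 Y:=\pd_s\psi-\dot\theta\,\pd_\tau\psi+\beta b\psi .
\]
Note that $|D_\tau\psi|\le a|D\psi|$. The ground state representation is
\begin{equation}\label{gsr}
 \|\nabla\psi\|^2+\beta^2\|\pd_\tau\psi\|^2-\lambda_\beta\|\psi\|^2
 =\|D\psi\|^2+\beta^2\|D_\tau\psi\|^2 .
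\end{equation}
Together with $\int_\R(\pd_s\psi,b\psi)\,ds=0$, it gives the following
identity for the form $Q$ of $H-\lambda_\beta$:
\[
 Q[\psi]=\int_\R\Big(\|Y\|^2+\|D\psi\|^2+2\beta\eps\|b\psi\|^2
 +2\beta\eps\,(D_\tau\psi,b\psi)\Big)ds .
\]
Young's inequality with a parameter between $a^2\|\beta\eps\|_\infty$ and $2$
yields
\begin{equation}\label{Qlow}
 Q[\psi]\ge c'\int_\R\big(\|Y\|^2+\|D\psi\|^2+\beta\eps\|b\psi\|^2\big)ds .
\end{equation}
Up to this point we have followed \cite[Sec.~3]{BHK}.

Let $u:=\|\psi\|$ as before. Since $(\psi,\pd_\tau\psi)=0$, we have
$u\dot u=(\psi,Y)+\beta(\psi,D_\tau\psi)$. Hence
$|\dot u|\le\|Y\|+a|\beta|\,\|D\psi\|$.

Next write $\psi=y\chi+\psi^\perp$ with $(\chi,\psi^\perp)=0$. The eigenvalue
$\lambda_\beta$ is simple and isolated, so \eqref{gsr} gives
$\|\psi^\perp\|\le C\|D\psi\|$. With $b_1:=\min\{|b|,1\}$ we also have
$|y|\,\|b_1\chi\|\le\|b\psi\|+\|\psi^\perp\|$. Therefore
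$u^2\le C(\|D\psi\|^2+\|b\psi\|^2)$.

Since $\beta\eps$ is bounded, \eqref{Qlow} now implies
$Q[\psi]\ge c'\int(\dot u^2+\beta\eps u^2)$. Choose a bounded interval $I$
with $\int_I\beta\eps>0$. The theorem follows from Lemma~\ref{oneD}, applied
with $a=0$, $1/L=\int_I\beta\eps$, and $s_*$ a minimum point of $u$ on
$\bar I$. \qed

\subsection{Proof of Theorem~\ref{counter}}

By reflection we may assume $\beta>0$. Rayleigh quotients of functions on
subsets of $\R^3$ refer to the full Dirichlet integral.

\begin{proof}[Proof of (i)]
The idea is that fast, almost complete turns can undo the twist at no cost.

Let $\mathcal C$ be the circle $\{|x|=1/2\}$, let $S$ be a closed half of it,
and let $\omega_*:=\{|x|<1\}\setminus S$. Write $\lambda_*$ for the value of
$\lambda_\beta$ on $\omega_*$. Then $\lambda_*>E_1(\omega_*)$. Indeed,
equality would force the ground state of $\omega_*$ to be radial, whereas its
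trace on $\mathcal C$ vanishes on $S$ and is positive elsewhere.

Hence there are $L>0$ and $\Psi\in C_0^\infty((0,L)\times\omega_*)$ with
Rayleigh quotient less than $\lambda_*$. Let $S_\eta$ be the union of the
rotations of $S$ by angles in $[0,\eta]$. Fix $\eta\in(0,1)$ so small that
$\supp\Psi$ does not meet $\R\times S_\eta$. Put $t_j:=j\eta/\beta$ and
choose $N$ with $t_N\ge L$.

The circles $\{t_j\}\times\mathcal C$, $1\le j\le N$, have zero capacity in
$\R^3$. Multiplying $\Psi$ by a logarithmic cut-off, we may thus assume that
it vanishes near them, while its Rayleigh quotient is still less than
$\lambda_*$. For some $\delta\in(0,t_1)$, the support of $\Psi$ then has a
positive distance $\varrho$ from the compact set
\[
 Z:=\big([0,L]\times S_\eta\big)\cup
 \bigcup_{j=1}^N\big([t_j-\delta,t_j]\times\mathcal C\big).
\]

Choose $0\le\xi_j\in C_0^\infty((t_j-\delta,t_j))$ with $\int\xi_j=1$. For
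$n\in\mathbb Z$ define
\[
 \theta(s):=\beta s+(2\pi n-\eta)\sum_{j=1}^N\int_0^s\xi_j .
\]
On $[t_j,t_{j+1}-\delta]$, $0\le j<N$, this angle is congruent modulo $2\pi$
to $\beta(s-t_j)\in[0,\eta]$. On the remaining parts of $[0,L]$ we simply use
$R(s)S\subset\mathcal C$. Thus $\{s\}\times R(s)S\subset Z$ for all
$s\in[0,L]$ and all $n$.

Finally, let $\omega\subset\omega_*$ be a smooth connected set obtained from
the unit disc by removing a closed neighbourhood of $S$ whose points are at
distance less than $\varrho$ from $S$. For every $n$, the tube with
cross-section $\omega$ contains $\supp\Psi$. By domain monotonicity,
$\inf\spec(H)<\lambda_*\le\lambda_\beta$. This is the claim with
$\eps:=(2\pi-\eta)\sum_j\xi_j$ and $\alpha=(2\pi n-\eta)/(2\pi-\eta)$.
\end{proof}

\begin{proof}[Proof of (ii)]
Here we use that shortening the neck of a dumbbell lowers its first
eigenvalue. We may assume $\delta\le1$.

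Let $G\subset(-3,3)\times(-1,1)$ be a smooth simply connected domain in the
$(y,z)$-plane. We require that $G$ is symmetric under $y\mapsto-y$, contains
a unit square, and coincides with the strip $\{|z|<1/4\}$ for $|y|<1$. Its
first Dirichlet eigenvalue satisfies $\Lambda\le2\pi^2$. Let $F$ be the
ground state, and put
\[
 A_1(y):=\int|\pd_yF|^2\,dz,\qquad
 A_2(y):=\int\big(|\pd_zF|^2-\Lambda F^2\big)\,dz .
\]
Then $\int(A_1+A_2)\,dy=0$. We have $A_1(0)=0$ by symmetry, and $A_2(0)>0$
because $\Lambda<4\pi^2$. By continuity, $A_1<A_2/2$ on an open interval
around zero.

Choose a smooth $\mu:\R\to[1,1+\delta]$ such that $\mu-1$ is non-zero and
compactly supported in that interval. Let $\Theta$ solve
$\Theta'=\mu(\Theta)$ with $\Theta(0)=0$. On
$G':=\{(X,z):(\Theta(X),z)\in G\}$, the function $f(X,z):=F(\Theta(X),z)$
satisfies
\begin{align*}
 \int_{G'}\big(|\pd_Xf|^2+|\pd_zf|^2-\Lambda f^2\big)
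 &=\int\Big(\mu A_1+\frac{A_2}\mu\Big)dy\\
 &=\int(\mu-1)\Big(A_1-\frac{A_2}\mu\Big)dy<0 .
\end{align*}
So there is $f_0\in C_0^\infty(G')$ with Rayleigh quotient $\Lambda'<\Lambda$.

For $\beta>1$ define, in polar coordinates $(r,\phi)$ with $|\phi|<\pi$,
\[
 \omega:=\{(\phi,\beta(r-1))\in G\},\qquad\theta(s):=\Theta(\beta s).
\]
Then $\eps=\dot\theta-\beta$ is smooth and compactly supported, and
$0\le\eps\le\delta\beta$. Dropping the angular part of $\|\nabla\varphi\|^2$
in the definition of $\lambda_\beta$ and using $|r-1|<1/\beta$, we find
\[
 \lambda_\beta\ge\beta^2\Lambda\,\frac{\beta-1}{\beta+1}\,.
\]

By the symmetry of $G$, the tube contains every point $(s,r,\phi)$ with
$(\Theta(\beta s)-\phi,\beta(r-1))\in G$. Take a non-zero
$\xi\in C_0^\infty(\R)$, independent of $\beta$ and supported sufficiently
close to zero. Then $f_0(\beta s,\beta(r-1))\,\xi(\phi)$ is supported in the
tube, and its Rayleigh quotient is $\beta^2(\Lambda'+o(1))$ as
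$\beta\to\infty$. This is less than $\lambda_\beta$ for large $\beta$. A
dilation of the tube changes $\beta$ to any prescribed positive value and
preserves the bound on $\eps/\beta$.
\end{proof}

\section{Conclusions}

Any amount of twisting, however small, irregular or localized, gives the
Hardy constant $1/4$ at infinity. It also protects the threshold $E_1$
against curvature up to the critical size $1/|s|$. The strength of the
twisting enters only through the length $\ell_0$, whose value we do not claim
to be optimal. For locally twisted tubes, Theorem~\ref{iff} is a dichotomy:
a curvature profile either produces no spectrum below $E_1$ at small
coupling, or produces an infinite-dimensional spectral subspace below $E_1$
at every non-zero coupling.

At the higher threshold $\lambda_\beta$, faster twisting need not be
repulsive. Our counterexamples are not convex, and we do not know whether the
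conjectures of \cite{BHK} hold for convex cross-sections. The best constant
that can replace $2$ in Theorem~\ref{per} is finite by
Theorem~\ref{counter}, but we have not determined it.

\appendix
\section{Injectivity for the extremal tubes}

Let $c\ge1$ and $c_1:=\sqrt{1+c^2}$. For $s\ge0$ let $\Gamma$ be the
logarithmic spiral $((1+s)^{1+ic}-1)/(1+ic)$ in a plane identified with
$\mathbb C$. Continue it to $s<0$ by a circular arc of radius $2$ and length
$1$ in a perpendicular plane, followed by a tangent half-line. Then
$\kappa\le c/(1+|s|)$, with equality for $s>0$.

We claim that $|\Gamma(s)-\Gamma(s')|\ge\delta|s-s'|$ for some $\delta>0$.
There are three cases.
\begin{itemize}
\item If $s,s'\ge0$, the inequality holds with $\delta=1/c_1$.
\item If $s,s'\le1/c$, it holds because $\dot\Gamma$ makes an angle of at
most one with $\dot\Gamma(0)$ on this range.
\item Let $s<0$ and $s'>1/c$. If $s'\ge2c_1|s|$, use
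$|\Gamma(s')-\Gamma(s)|\ge s'/c_1-|s|$. Otherwise $|s|$ is bounded away from
zero, and the distance of $\Gamma(s)$ from the plane of the spiral is at
least a constant times $|s|+s'$.
\end{itemize}

Now dilate $\Gamma$ by a factor $\ell$. This preserves $\delta$ and gives
$\kappa\le c/(\ell+|s|)$, with $k=c\,e/(\ell+s)$ for $s>0$. If
$\mathcal L(s,x)=\mathcal L(s',x')$, then $|s-s'|\le2a/\delta$. Projecting
the equation onto $\dot\Gamma(s)$, as in the appendix of \cite{EKK}, we get
\[
 |s-s'|\big(1-\|\kappa\|_\infty|s-s'|\big)\le a\|\kappa\|_\infty|s-s'| .
\]
For large $\ell$ this forces $s=s'$, and then $x=x'$. Thus both the critical
case $c=1$ of Theorem~\ref{main} and the case $c>1$ of Theorem~\ref{sharp}
occur for embedded tubes, with any cross-section.

\end{document}
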